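\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label={\textup{(\roman*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\overline{X}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\up}[1]{\lceil #1 \rceil_{\mu}}

\begin{document}

\title[A short proof of the Luxemburg representation theorem]{A short proof of
the Luxemburg representation theorem for quasi-Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

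\begin{abstract}
We give a short proof that every rearrangement-invariant quasi-Banach function
norm over a resonant measure space is represented by one over an interval. A
single formula, which rounds up the distribution function, serves for both
non-atomic and atomic measures. In the atomic case the quasi-triangle inequality
follows by merging two sequences, and the bound on the modulus of concavity
improves from $4C_X^2$ to $2C_X$.
\end{abstract}

\maketitle

\section{Introduction}

Rearrangement-invariant spaces are easiest to handle when their elements are
functions on an interval. The Luxemburg representation theorem reduces the
general case to this one: for every rearrangement-invariant Banach function norm
$\norm{\cdot}_X$ over a resonant measure space $(\R,\mu)$ there is a norm
$\norm{\cdot}_{\X}$ of the same kind over $[0,\mu(\R))$ with
\begin{equation*}
	\norm{g}_X=\norm{g^*}_{\X},
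\end{equation*}
where $g^*$ denotes the non-increasing rearrangement. The classical proof (see
\cite{Luxemburg} or \cite[Chapter~2, Theorem~4.10]{BS}) relies on duality and so
does not apply to quasinorms.

The theorem was extended to quasi-Banach function norms by Musilov\'a, Nekvinda,
Pe\v{s}a, and Tur\v{c}inov\'a \cite[Theorem~3.1]{MNPT}. For non-atomic measures,
a version for symmetric quasi-Banach spaces had been given by Muratov and
Rubshtein \cite{MR} by means of the Stone representation. The later treatments
known to us, \cite[Section~3]{Pesa} and \cite[Theorem~2.26]{Kotalik}, build on
the construction from \cite{MNPT}.

The proof in \cite{MNPT} consists of two constructions, and the axioms are
checked separately for each. For a non-atomic measure, functions are composed
with a measure-preserving map, which is glued together from maps provided by
\cite[Chapter~2, Proposition~7.4]{BS}. For an atomic measure, the rearrangement
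is averaged over consecutive intervals. The quasi-triangle inequality is then
obtained from a second averaging operator and five auxiliary sequences, with the
constant $4C_X^2$, where $C_X$ is the modulus of concavity of $\norm{\cdot}_X$.

In Section~\ref{SecRep} we prove the whole theorem from one construction. We
assign to each point $x\in\R$ a position $\sigma(x)$ on the half-line and put
\begin{equation*}
	\norm{f}_{\X}=\norm{f^*\circ\sigma}_X.
\end{equation*}
The distribution function of $f^*\circ\sigma$ is that of $f$, rounded up to the
nearest value attained by $\mu$. This observation settles everything except the
quasi-triangle inequality. That inequality holds in the non-atomic case because
no rounding occurs, and in the atomic case by a merging argument of a few lines,
which gives the better constant $2C_X$. We use no theorem on the existence of
measure-preserving maps, no dilations or averages, and no Hardy--Littlewood
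inequality.

Several ingredients are borrowed. Deducing the quasi-triangle inequality in the
non-atomic case from the linearity of $f\mapsto f\circ\sigma$ is the argument of
\cite{MNPT}, and so is the proof of uniqueness. It is also remarked in
\cite[Section~3]{MNPT} that the averages could be replaced by other local norms;
in the atomic case our functional corresponds to the choice of $L^\infty$.
Sampling a rearrangement along a sequence of points is familiar from the Calkin
and Pietsch correspondences, see e.g.~\cite{LU}. The nested sets in
Lemma~\ref{LemPosition} are a classical device. The hypothesis of
Lemma~\ref{LemMerge} is the additivity property of singular numbers, which is
usually exploited through a dilation, as in \cite{Sukochev}; we use the merging
step of merge sort \cite[Section~5.2.4]{Knuth} instead. Our contribution is the
joint treatment of the two cases by rounding, together with this use of merging.

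\section{Preliminaries}

Let $(\R,\mu)$ be a $\sigma$-finite measure space with $\mu(\R)>0$. We write
$\M(\R,\mu)$ for the extended complex-valued measurable functions, identified
when equal almost everywhere, and $\M_+(\R,\mu)$ for the non-negative ones. The
Lebesgue measure is denoted by $\lambda$, and $0\cdot\infty=0$.

The space $(\R,\mu)$ is \emph{resonant} precisely when it is either non-atomic or
completely atomic with all atoms of the same measure $\beta\in(0,\infty)$, see
\cite[Chapter~2, Theorem~2.7]{BS}. The reader may take this as the definition.
We call the second alternative the \emph{atomic case}, and in it we number the
atoms and identify $\R$ with the set of integers $0\le n<N$, where
$N=\mu(\R)/\beta\le\infty$.

In the non-atomic case we need the intermediate value theorem of Sierpi\'nski
\cite{Sierpinski}: if $B$ is measurable and $t$ is a real number with
$0\le t\le\mu(B)$, then $B$ has a measurable subset of measure $t$.

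\subsection{Non-increasing rearrangement}

For $f\in\M(\R,\mu)$ and $s,t\in[0,\infty)$ put
\begin{equation*}
	f_*(s)=\mu(\{\lvert f\rvert>s\}),\qquad
	f^*(t)=\inf\{s\ge0;\; f_*(s)\le t\},
\end{equation*}
with $\inf\emptyset=\infty$. Since $f_*$ is non-increasing and right-continuous,
\begin{equation}\label{EqInverse}
	f^*(t)>s\iff t<f_*(s).
\end{equation}
Two functions, possibly on different spaces, are \emph{equimeasurable} if they
have the same distribution function, or equivalently the same rearrangement. By
\eqref{EqInverse}, $f^*$ vanishes on $[\mu(\R),\infty)$ and is equimeasurable
with $f$. We regard it as a function on $[0,\mu(\R))$ when convenient.

We use the following elementary properties (cf.~\cite[Chapter~2,
Proposition~1.7]{BS}). Here $f,g,f_n\in\M_+(\R,\mu)$ and $a\in\mathbb{C}$, and
the conclusions hold at \emph{every} point of $[0,\infty)$:
\begin{gather}
	(af)^*=\lvert a\rvert f^*,\qquad
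	f\le g\text{ a.e.}\implies f^*\le g^*,\qquad
	f_n\uparrow f\text{ a.e.}\implies f_n^*\uparrow f^*,\label{EqBasic}\\
	(f+g)^*(s+t)\le f^*(s)+g^*(t).\label{EqSum}
\end{gather}

\subsection{Quasi-Banach function norms}

We keep the terminology and the labels of \cite{MNPT}.

\begin{definition}
	A functional $\norm{\cdot}_X\colon\M(\R,\mu)\to[0,\infty]$ with
	$\norm{f}_X=\norm{\,\lvert f\rvert\,}_X$ is a \emph{quasi-Banach function
	norm} if the following hold for functions in $\M_+(\R,\mu)$:
	\begin{itemize}[leftmargin=3.5em]
		\item[(Q1)] $\norm{af}_X=\lvert a\rvert\norm{f}_X$ for $a\in\mathbb{C}$;
		$\norm{f}_X=0$ if and only if $f=0$ a.e.; and there is a constant $C\ge1$
		with $\norm{f+g}_X\le C(\norm{f}_X+\norm{g}_X)$ for all $f,g$;
		\item[(P2)] $f\le g$ a.e.~implies $\norm{f}_X\le\norm{g}_X$;
		\item[(P3)] $f_n\uparrow f$ a.e.~implies $\norm{f_n}_X\uparrow\norm{f}_X$;
		\item[(P4)] $\norm{\chi_E}_X<\infty$ whenever $\mu(E)<\infty$.
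	\end{itemize}
	The least $C$ in (Q1) is the \emph{modulus of concavity} $C_X$. The
	functional is \emph{rearrangement-invariant} (r.i.) if it takes equal values
	on equimeasurable functions. It may or may not have the further property
	\begin{itemize}[leftmargin=3.5em]
		\item[(P5)] whenever $\mu(E)<\infty$, there is $C_E<\infty$ such that
		$\int_E f\,d\mu\le C_E\norm{f}_X$ for all $f\in\M_+(\R,\mu)$.
	\end{itemize}
\end{definition}

\section{Representation theorem}\label{SecRep}

From now on, $(\R,\mu)$ is resonant and $I=[0,\mu(\R))$. As $C_X\ge1$, we have
$2C_X\le4C_X^2$, so the following statement contains \cite[Theorem~3.1]{MNPT}.

\begin{theorem}\label{ThmRep}
	For every r.i.~quasi-Banach function norm $\norm{\cdot}_X$ on $\M(\R,\mu)$
	there is an r.i.~quasi-Banach function norm $\norm{\cdot}_{\X}$ on
	$\M(I,\lambda)$ with the following properties:
	\begin{enumerate}
		\item\label{ItRep} $\norm{g}_X=\norm{g^*}_{\X}$ for all $g\in\M(\R,\mu)$;
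		\item\label{ItP5} if $\norm{\cdot}_X$ satisfies \textup{(P5)}, then so
		does $\norm{\cdot}_{\X}$;
		\item\label{ItMod} $C_{\X}\le C_X$ in the non-atomic case, and
		$C_{\X}\le2C_X$ in the atomic case;
		\item\label{ItUnique} in the non-atomic case, no other r.i.~quasi-Banach
		function norm on $\M(I,\lambda)$ satisfies \ref{ItRep}.
	\end{enumerate}
\end{theorem}

For $t\in[0,\mu(\R)]$ let $\up{t}$ be the least value of $\mu$ that is at least
$t$. Thus $\up{t}=t$ in the non-atomic case, while in the atomic case a finite
$t$ is rounded up to a multiple of $\beta$. Our first lemma lines up the points
of $\R$.

\begin{lemma}\label{LemPosition}
	There is a measurable function $\sigma\colon\R\to I\cup\{\infty\}$ such that
	\begin{equation}\label{EqPosition}
		\mu(\{\sigma<t\})=\up{t}\qquad\text{for all }t\in[0,\mu(\R)].
	\end{equation}
	In the atomic case it is given by $\sigma(n)=\beta n$.
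\end{lemma}

\begin{proof}
	The atomic case is clear. In the non-atomic case put $E_0=\emptyset$ and
	$E_{\mu(\R)}=\R$, and run through the countable set
	$Q=\mathbb{Q}\cap(0,\mu(\R))$. When $q$ is reached, let $p<q<r$ be its
	nearest neighbours among the indices already used. Obtain $E_q$ by adding to
	$E_p$ a subset of $E_r\setminus E_p$ of measure $q-p$, which exists by
	Sierpi\'nski's theorem. The sets $E_q$ increase with $q$, and $\mu(E_q)=q$.
	Put $\sigma(x)=\inf\{q\in Q;\;x\in E_q\}$. Then $\{\sigma<t\}$ is the union of
	the sets $E_q$ with $q\in Q$ and $q<t$, so it is measurable and has measure
	$t$.
\end{proof}

The second lemma will give the quasi-triangle inequality in the atomic case.

\begin{lemma}\label{LemMerge}
	In the atomic case, let $\norm{\cdot}_X$ be an r.i.~quasi-Banach function
	norm and let $a,b,c\in\M_+(\R,\mu)$ satisfy $c(i+j)\le a(i)+b(j)$ whenever
	$i+j<N$. Then $\norm{c}_X\le2C_X(\norm{a}_X+\norm{b}_X)$.
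\end{lemma}

\begin{proof}
	We define $u(n)$ and $v(n)$ successively for $0\le n<N$, keeping two counters
	$i,j$ that start at $0$ and satisfy $i+j=n$ at step $n$:
	\begin{itemize}
		\item if $a(i)\ge b(j)$, put $u(n)=a(i)$, $v(n)=0$, and increase $i$ by one;
		\item otherwise, put $u(n)=0$, $v(n)=b(j)$, and increase $j$ by one.
	\end{itemize}
	At step $n$ we have $c(n)\le2\max\{a(i),b(j)\}=2(u(n)+v(n))$. No term of $a$
	is copied twice, so $u$ is equimeasurable with $a\chi_A$, where $A$ is the
	set of copied indices. Hence $\norm{u}_X\le\norm{a}_X$, and in the same way
	$\norm{v}_X\le\norm{b}_X$. Therefore
	$\norm{c}_X\le2\norm{u+v}_X\le2C_X(\norm{a}_X+\norm{b}_X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRep}]
	Take $\sigma$ from Lemma~\ref{LemPosition}, and give every function on $I$
	the value $0$ at $\infty$. For $f\in\M(I,\lambda)$ define
	\begin{equation*}
		Sf=f^*\circ\sigma,\qquad\norm{f}_{\X}=\norm{Sf}_X.
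	\end{equation*}
	By \eqref{EqInverse} and \eqref{EqPosition}, we have for every
	$s\in[0,\infty)$
	\begin{equation}\label{EqKey}
		\{Sf>s\}=\{\sigma<f_*(s)\},\qquad\text{and so}\qquad
		(Sf)_*(s)=\up{f_*(s)}.
	\end{equation}

	\emph{Representation and uniqueness.} If $g\in\M(\R,\mu)$, then
	$(g^*)_*(s)=g_*(s)$ is a value of $\mu$ and is not changed by rounding. So
	$S(g^*)$ is equimeasurable with $g$, which proves \ref{ItRep}. In the
	non-atomic case nothing is changed by rounding, so $(Sf)^*=f^*$ for every
	$f\in\M(I,\lambda)$. Any r.i.~functional $\norm{\cdot}_Y$ satisfying
	\ref{ItRep} then has $\norm{f}_Y=\norm{(Sf)^*}_Y=\norm{Sf}_X$, which proves
	\ref{ItUnique}.

	\emph{The axioms other than the quasi-triangle inequality.} The value
	$\norm{f}_{\X}$ depends only on $f^*$. Homogeneity, (P2), and (P3) pass from
	$\norm{\cdot}_X$ to $\norm{\cdot}_{\X}$ by \eqref{EqBasic}. By \eqref{EqKey}
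	with $s=0$, we have $Sf=0$ a.e.~if and only if $f=0$ a.e. Now let
	$E\subseteq I$ have finite measure. The set $F=\{\sigma<\lambda(E)\}$ has
	finite measure too, and $S\chi_E=\chi_F$, which gives (P4). For
	$f\in\M_+(I,\lambda)$, \eqref{EqPosition} and \eqref{EqKey} yield
	\begin{equation*}
		\lambda(E\cap\{f>s\})\le\up{\min\{\lambda(E),f_*(s)\}}
		=\mu(F\cap\{Sf>s\}).
	\end{equation*}
	Integrating over $s\in(0,\infty)$, we get
	$\int_E f\,d\lambda\le\int_F Sf\,d\mu$. If $\norm{\cdot}_X$ satisfies (P5),
	the right-hand side is at most $C_F\norm{f}_{\X}$, which proves \ref{ItP5}.

	\emph{The quasi-triangle inequality.} Let $f,g\in\M_+(I,\lambda)$. In the
	atomic case, \eqref{EqSum} gives
	\begin{equation*}
		S(f+g)(i+j)=(f+g)^*(\beta i+\beta j)\le Sf(i)+Sg(j),
	\end{equation*}
	so $\norm{f+g}_{\X}\le2C_X(\norm{f}_{\X}+\norm{g}_{\X})$ by
	Lemma~\ref{LemMerge}.

	In the non-atomic case, the Borel measures $\mu(\sigma^{-1}(\cdot))$ and
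	$\lambda$ on $I$ agree on the intervals $[0,t)$, so they coincide. Thus for
	every Borel function $h\ge0$ on $I$, the function $h\circ\sigma$ is
	equimeasurable with $h$, and hence with $Sh$. After changing $f$ and $g$ on a
	null set we may assume that they are Borel, and then
	\begin{equation*}
		\norm{f+g}_{\X}=\norm{f\circ\sigma+g\circ\sigma}_X
		\le C_X(\norm{f\circ\sigma}_X+\norm{g\circ\sigma}_X)
		=C_X(\norm{f}_{\X}+\norm{g}_{\X}).
	\end{equation*}
	This completes the verification of (Q1) and proves \ref{ItMod}.
\end{proof}

We close by comparing our functional with that of \cite{MNPT}.

\begin{remark}
	In the non-atomic case the two agree by \ref{ItUnique}. In the atomic case
	\cite{MNPT} uses $\norm{Tf}_X$, where
	\begin{equation*}
		Tf(n)=\int_0^1 f^*(\beta(n+x))\,dx.
	\end{equation*}
	That choice has a feature which is not part of the theorem and which ours
	lacks: it gives a norm whenever $\norm{\cdot}_X$ is a norm. Indeed, for
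	$X=\ell^1$ with the counting measure, our functional is $1$ on each of
	$\chi_{[0,1)}$ and $\chi_{[1/2,3/2)}$, but $3$ on their sum.

	Where the averaged functional is preferred, as in \cite{Pesa},
	Lemma~\ref{LemMerge} gives its quasi-triangle inequality as well. For
	$f,g\in\M_+(I,\lambda)$ and $i+j<N$, \eqref{EqSum} and the substitution
	$y=x/2$ show that
	\begin{equation*}
		T(f+g)(i+j)\le\int_0^1\Bigl(f^*\bigl(\beta(i+\tfrac{x}{2})\bigr)
		+g^*\bigl(\beta(j+\tfrac{x}{2})\bigr)\Bigr)\,dx\le2\,Tf(i)+2\,Tg(j).
	\end{equation*}
	Hence the modulus of concavity of that functional is at most $4C_X$.
\end{remark}

\end{document}
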